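# A short proof of Verma's classification of domains in complex surfaces with noncompact automorphism group

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let 𝒫 be the set of nonzero real polynomials $P(z,\bar z)$ without harmonic terms. For $P\in\mathcal P$ put
$$\rho_P=w+\bar w+P(z,\bar z),\qquad G_P=\{\rho_P<0\}\subset\mathbb C^2 .$$
We call $G_P$ a *homogeneous model* if $P$ is homogeneous.

**Theorem.** *Let $D$ be a domain in a complex surface, with $\overline D$ contained in a complete hyperbolic domain $D'$. Suppose that $\phi_j(p)\to p_\infty\in\partial D$ for some $p\in D$ and $\phi_j\in\operatorname{Aut}(D)$, and that $\partial D$ is smooth, real analytic and of finite type near $p_\infty$. Then exactly one of the following holds.*

1. *$\dim\operatorname{Aut}(D)=2$ and $D\simeq G_Q$, with $Q\in\mathcal P$ homogeneous of even degree.*
2. *$\dim\operatorname{Aut}(D)=3$ and $D\simeq\{2\operatorname{Re}w+(\operatorname{Re}z)^{2k}<0\}$, with $k\ge2$.*
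3. *$\dim\operatorname{Aut}(D)=4$ and $D\simeq\{2\operatorname{Re}w+|z|^{2k}<0\}$, with $k\ge2$.*
4. *$\dim\operatorname{Aut}(D)=8$ and $D\simeq\mathbb B^2$.*

### Previous results

Bedford and Pinchuk [BP1, BP2] treated bounded domains in $\mathbb C^2$ whose whole boundary is real analytic. Berteloot [B1] obtained a homogeneous model when the boundary is smooth, *pseudoconvex* and of finite type near $p_\infty$. Ninh and Mai [NM] deduced the list above in that case.

Without pseudoconvexity, the best result I know is Verma's, for bounded domains in [V1] and under the present hypotheses in [V2]. It is the theorem above with two further possibilities in case 1, namely $\{2\operatorname{Re}w+P_1(\operatorname{Re}z)<0\}$ and $\{2\operatorname{Re}w+P_2(|z|^2)<0\}$ with $P_1,P_2$ polynomials. Verma's proof uses:

- the pseudoconvex case, and the parabolic analysis of [BP2];
- a parametrised form of the Diederich–Pinchuk reflection principle;
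- Isaev's classification of hyperbolic surfaces with automorphism groups of dimension 3 and 4, followed by a case-by-case elimination.

### What is new

The proof below uses none of these ingredients. It shows directly that $D$ is a homogeneous model, so it also removes Verma's two extra families. Three observations shorten the argument.

- Inward translations give a Harnack inequality, which makes scaling converge without pseudoconvexity (§2).
- Complete vector fields on $G_P$ satisfy a constant-coefficient differential equation in $w$. They are therefore entire, and can be found by algebra (§3).
- Only one vector field has to be extended across $p_\infty$. This is a linear problem, solved by a linear differential system and the logarithmic convexity of power series (§4).

Section 5 deduces homogeneity, and §6 reads off the list.

### Quoted results

Besides textbook complex analysis and Lie's prolongation formula, we use the following.

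**(A)** [Ko] The automorphism group of a hyperbolic manifold is a Lie group acting properly. Its Lie algebra consists of the holomorphic vector fields that are complete in real time. A complete hyperbolic manifold is taut. In particular, a sequence of holomorphic maps into $D'$ that converges at one point has a locally uniformly convergent subsequence. The maps need only be defined on sets that *exhaust* a connected manifold, meaning that they eventually contain each compact subset.

**(B)** Near a strictly pseudoconvex boundary point of a domain in $\mathbb C^2$, bounded or not, the Kobayashi length of a vector $v$ is $\gtrsim|v|\operatorname{dist}^{-1/2}$, where dist is the distance to the boundary ([Si]; see [PSS, §2.4]). A nonconstant continuous CR map between connected real analytic strictly pseudoconvex hypersurfaces in $\mathbb C^2$ extends locally biholomorphically [PT, Pi].

**(C)** [Fu] If every holomorphic function on a domain $G\subset\mathbb C^2$ extends to $\mathbb C^2$, then so does every holomorphic map from $G$ into a taut manifold. We use this only to show that $\deg Q$ is even.

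### Notation

Let $m$ be the type at $p_\infty$. Give $z$ weight 1 and $w$ weight $m$. There are *adapted* coordinates on a neighbourhood $U$ of $p_\infty=0$, in which $D\cap U=\{\rho<0\}$ with $\rho$ real analytic and
$$\rho=\rho_H+(\text{terms of weight}>m),\qquad H\in\mathcal P\text{ homogeneous of degree }m .$$
Put $M=\partial D\cap U$, $T=i\partial_w$ and $o=(0,-\frac12)$. We pass to subsequences freely.

## 2. Scaling

We use the scaling maps of [BP1] and Catlin's metric [Ca]. For $q\in D$ near 0, put $\delta(q)=-\rho(q)$. Solving successively for $e_1,\dots,e_m$ gives a unique map
$$\theta_q(z,w)=q+\big(z,\ w/\rho_w(q)+e_1z+\dots+e_mz^m\big)$$
such that
$$\rho\circ\theta_q=-\delta(q)+w+\bar w+P_q(z)+O(|z|^{m+1}+|zw|+|w|^2),$$
where $P_q$ has degree at most $m$ and no harmonic terms. As $q\to0$, we have $P_q\to H$.

Choose $\varepsilon(q)>0$ so that the largest coefficient of $P_q(\varepsilon z)$ has modulus $\delta(q)$. Then $\varepsilon\lesssim\delta^{1/m}$. Define
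$$A_q(z,w)=\theta_q\big(\varepsilon z,\ \delta\,(w+\tfrac12)\big),\qquad \|v\|_q=\frac{|v_1|}{\varepsilon(q)}+\frac{|\partial\rho(q)v|}{\delta(q)} .$$
The map $A_q$ sends $o$ to $q$ and has constant Jacobian $\varepsilon\delta/\rho_w(q)$. It tends to 0 locally uniformly as $q\to0$. Every sequence $q_j\to0$ has a subsequence along which
$$\rho_j:=\rho\circ A_{q_j}/\delta(q_j)\longrightarrow\rho_P\quad\text{in }C^\infty_{\rm loc}(\mathbb C^2),$$
for some $P\in\mathcal P$ of degree at most $m$.

By the uniqueness of $\theta_q$, the pullback of $\|\cdot\|$ by $A_{q_j}$ is the metric built from $\rho_j$ by the same recipe. These metrics therefore converge locally uniformly on $G_P$ to the metric built from $\rho_P$.

The limit metric is complete. Indeed, along paths from $o$ of bounded length, $\log|\rho_P|$ is bounded. So is $\varepsilon$, because recentring does not change the top-degree terms of $P$. Hence first $z$, and then $w$, travels a bounded Euclidean distance. Completeness and Montel's theorem give:

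**(∗)** *Let $f_j$ be holomorphic maps into $D\cap U$, defined on sets exhausting a connected manifold $\Omega$. If $f_j(x_0)=q_j$ and $\|df_j\|$ is locally uniformly bounded, then a subsequence of $A_{q_j}^{-1}\circ f_j$ converges to a map $\Omega\to G_P$.*

**Proposition 1.** *After changing $p$ and passing to a subsequence, the maps $F_j=A_{\phi_j(p)}^{-1}\circ\phi_j$ converge to a biholomorphism $F:D\to G_P$, and $F_j^{-1}\to F^{-1}$.*

*Proof.* By (A), we may assume that $\phi_j$ converges to a map $D\to\partial D$. Since $M$ contains no complex curve, this map is the constant $p_\infty$.

**Step 1: a Harnack inequality.** Put $d_j=\delta\circ\phi_j$ and $N_j=\phi_j^*(-\partial_w)$. Fix a Hermitian metric on $D$, and write $|N_j|_K$ for the maximum of $|N_j|$ on $K$. Let $K\subset K'$ be compact sets with nonempty interior. We claim:

- (a) $d_j|N_j|\lesssim1$ locally uniformly in $D$;
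- (b) $d_j|N_j|_K\gtrsim1$ locally uniformly in $\operatorname{int}K$;
- (c) $|N_j|_{K'}\lesssim|N_j|_K$.

For (a), the disc of radius $d_j(x)/3$ about $\phi_j(x)$ in the $w$-direction lies in $D$. Pull it back by $\phi_j$ and use hyperbolicity.

For (b), the trajectory of $-N_j$ from $x$ stays in $K$ for a time $\gtrsim1/|N_j|_K$. Its image is $\phi_j(x)+(0,t)$, which leaves $D$ before time $d_j(x)$.

If (c) fails, then $V_j=N_j/|N_j|_{K'}\to0$ on $K$ along a subsequence. By (b), $|N_j|_{K'}\to\infty$. So for $0\le t\le1$ the flow of $V_j$,
$$\Psi_j^t(x)=\phi_j^{-1}\big(\phi_j(x)-(0,t/|N_j|_{K'})\big),$$
is defined on sets exhausting $D$ and takes values in $D$. It tends to the identity on $\operatorname{int}K$, uniformly in $t$. By (A) and the identity theorem, it does so on all of $D$. In local coordinates,
$$\Psi_j^1(x)-x=\Big(\int_0^1d\Psi_j^t(x)\,dt\Big)V_j(x).$$
Hence $V_j\to0$ on $K'$, contradicting $|V_j|_{K'}=1$. This proves (c).

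Now fix $K$. By (c), we may assume that $N_j/|N_j|_K$ converges on $D$ to a holomorphic field $V\not\equiv0$. On the connected set $D^*=\{V\ne0\}$, (a)–(c) give
$$d_j\asymp1/|N_j|_K\quad\text{locally uniformly.}\tag{1}$$
Take $p\in D^*$.

**Step 2: $\mu_j=\|d\phi_j\|$ is locally uniformly bounded on $D^*$.** We use Brody reparametrisation, as Berteloot does in [B2]. If the claim fails, there is a coordinate ball $B\Subset D^*$ on which the maximum of $\mu_j(x)\operatorname{dist}(x,\partial B)$ tends to infinity. Let it be attained at $x_j$. The maps $f_j(\xi)=\phi_j(x_j+\xi/\mu_j(x_j))$ satisfy $\|df_j(0)\|=1$, and $\|df_j\|\le2$ on balls exhausting $\mathbb C^2$.

By (∗) we obtain a nonconstant map $f=(z,w):\mathbb C^2\to G_Q$ with $\|df\|\le2$, for some $Q\in\mathcal P$. By (1), $\rho_Q\circ f$ is bounded. Hence so are $\varepsilon\circ f$, $dz$ and $dw+Q_z\,dz$. By Liouville's theorem, $z$ is affine and $w$ is polynomial. Thus $\rho_Q\circ f$ is a bounded polynomial, and so is constant. Since $Q$ is not harmonic, $z$ is constant, and then so is $w$. This is a contradiction.

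**Step 3: the limit.** By (∗), $F_j$ converges on $D^*$. The complement of $D^*$ is a proper analytic set, so the maximum principle gives convergence on $D$ to a map $F:D\to\overline{G_P}$. By (A), the inverses $g_j=\phi_j^{-1}\circ A_{\phi_j(p)}$ converge to a map $g:G_P\to D'$.

Near $p$ we have $g\circ F=\mathrm{id}$. By Hurwitz's theorem, $F$ and $g$ are therefore locally biholomorphic everywhere. Since $F$ is open, $F(D)\subset G_P$. By Rouché's theorem, each value of $g$ is a value of $g_j$ for large $j$, so $g(G_P)\subset D$. The identity theorem now gives $g=F^{-1}$. ∎

## 3. Vector fields on the models

Write $\chi=\bar z$ and $\tau=\bar w$, and treat them as independent variables. An entire field $Y=a\partial_z+b\partial_w$ is *tangent* to $\partial G_P$ if its real flow preserves $\partial G_P$. Equivalently,
$$b(z,w)+a(z,w)P_z+\bar b(\chi,\tau)+\bar a(\chi,\tau)P_\chi=0\quad\text{when } w+\tau+P(z,\chi)=0.\tag{2}$$
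A complete field on a domain is tangent to the boundary wherever it extends holomorphically across it.

The field $Y$ has *weight* $\nu$ if $a$ has weight $\nu+1$ and $b$ has weight $\nu+m$. Call $H$ *circular* if $H=c|z|^{2k}$. Call it *tubular* if $H=c(\operatorname{Re}e^{i\theta}z)^m$ up to harmonic terms. The next lemma is known (compare [BP1, Kl]), and we include a proof.

**Lemma 2.** *Let $H\in\mathcal P$ be homogeneous of degree $m\ge3$. A real basis of the polynomial fields tangent to $\partial G_H$ consists of $T$, $E=z\partial_z+mw\partial_w$, and:*

- *if $H$ is tubular, one field of weight $-1$, with $a$ a nonzero constant;*
- *if $H=c|z|^{2k}$, the fields $iz\partial_z$ and $W=iw(z\partial_z+kw\partial_w)$.*

*Proof.* The listed fields are tangent; in the tubular case the extra field is the translation along the tube. Conversely, the weighted components of a tangent field are tangent. So let $Y\ne0$ be tangent of weight $\nu$. Note that $[T,Y]=i\partial_wY$ is tangent of weight $\nu-m$.

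*Fields independent of $w$.* If $a=0$, then (2) gives $Y\in\mathbb RT$. Otherwise $a=\alpha z^n$ with $\alpha\ne0$. Applying $\partial_z\partial_\chi$ to (2) gives
$$(a\lambda)_z+(\bar a\lambda)_\chi=0,\qquad\lambda=H_{z\chi}.$$
Comparing degrees in $z$ shows that $n\le1$. If $n=1$, each monomial $z^r\chi^s$ of $H$ satisfies $\alpha r+\bar\alpha s=0$, so $H$ is circular and $\alpha\in i\mathbb R$. If $n=0$, then $\lambda$ is constant in the direction $\alpha$, so $H$ is tubular and $\alpha$ is unique up to a real factor.

This covers $\nu<0$. It also covers $\nu=0$, since subtracting a real multiple of $E$ removes $w$. It shows moreover that $\operatorname{ad}T$ is injective in positive weights. Applying $\operatorname{ad}T$ repeatedly, we are reduced to the following two cases.

*Weight $m-1$, with $H$ tubular.* Use coordinates in which the polynomial is $c\,s^m$, where $s=z+\chi$. Then $[T,Y]$ is a nonzero real multiple of $i\partial_z$. So we may take $Y=(w+\alpha z^m)\partial_z+\beta z^{2m-1}\partial_w$, and (2) becomes
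$$cm\,s^{m-1}\big(\alpha z^m+\bar\alpha\chi^m-cs^m\big)+\beta z^{2m-1}+\bar\beta\chi^{2m-1}=0 .$$
The last binomial is divisible by $s^2$, which forces $\beta=0$. Then $s^m$ is harmonic, which is absurd.

*Weight $lm$, with $l\ge1$.* Here $a=\sum_r\alpha_rz^{1+mr}w^{l-r}$. Setting $\chi=0$ in (2) gives $b=\beta w^{l+1}$.

Let $k=\deg_zH<m$. Fix $\tau$ and a generic $\chi$, substitute $w=-\tau-H$ in (2), and compare degrees in $z$. The barred terms have degree at most $k$, and $b$ has degree at most $k(l+1)$. If $\alpha_r\neq0$, the $r$-th term of $aH_z$ has degree $k(l+1)+(m-k)r$. So $\alpha_r=0$ for $r>0$, and the leading coefficients give $\beta=k\alpha_0$. Now (2) reads
$$\alpha_0w^l(kw+zH_z)+\bar\alpha_0\tau^l(k\tau+\chi H_\chi)=0 .$$
At $w=0$ this gives $\chi H_\chi=kH$. Since $H$ is real, $H=cz^k\chi^k$. The identity then becomes $\alpha_0w^l\tau+\bar\alpha_0\tau^lw=0$. Hence $l=1$ and $\alpha_0\in i\mathbb R$, that is, $Y\in\mathbb RW$. ∎

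For subharmonic $P$, results related to the next two lemmas are due to Oeljeklaus [Oe].

**Lemma 3.** *If $P\in\mathcal P$ and $G_P$ is hyperbolic, then every complete holomorphic field on $G_P$ is polynomial.*

*Proof.* The complete fields form a finite-dimensional space invariant under $\operatorname{ad}T=i\partial_w$. Solving the resulting differential equation in $w$, each such field is a finite sum
$$Y=\sum e^{\mu w}w^nY_{\mu,n}(z).$$
The $Y_{\mu,n}$ are entire, because $G_P$ contains a half-plane over every $z\in\mathbb C$. So $Y$ is entire and satisfies (2).

Substitute $\tau=-w-P$ in (2). Fix an exponent $\mu$ that occurs. Take the largest $n$ for which $e^{\mu w}w^n$ occurs in either the barred or the unbarred terms. Its coefficient gives
$$b_1(z)+a_1(z)P_z=e^{\mu P}\big(b_2(\chi)+a_2(\chi)P_\chi\big),$$
with $a_1,b_1,a_2,b_2$ entire and not all zero. Since $P_{z\chi}\not\equiv0$, neither side vanishes identically. So for generic $\chi$, the function $e^{\mu P(\cdot,\chi)}$ lies in the $\mathbb C(z)$-span of $a_1$ and $b_1$. But exponentials of distinct polynomials vanishing at 0 are linearly independent over $\mathbb C(z)$. Taking three values of $\chi$, we conclude that $\mu=0$.

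Thus $Y$ is polynomial in $w$. By (2), $b+aP_z$ is then polynomial in $(z,w)$ for each $\chi$. Taking $\chi=0$ shows that $b$ is polynomial. A generic $\chi$ shows that the entire function $a$ is rational, hence polynomial. ∎

We will twice use the following remark. *If $P_{z\bar z}$ is homogeneous about some point $z_0$, then $G_P$ is biholomorphic to a homogeneous model.* To see this, translate $z_0$ to 0 and absorb the harmonic terms into $w$.

**Lemma 4.** *Let $G_P$ be hyperbolic and not biholomorphic to a homogeneous model. Then every biholomorphism $h:G_P\to G_Q$ with $Q\in\mathcal P$ satisfies $h_*T=\gamma T$ for some $\gamma>0$. If $Q=P$, then $\gamma=1$.*

*Proof.* Both $P$ and $Q$ have degree at least 3. Call a map *triangular* if it has the form $(\alpha z+\beta,\ \gamma w+b(z))$ with $\gamma>0$.

*A triangular automorphism of $G_P$ has $\gamma=1$.* Such a map multiplies $\rho_P$ by $\gamma$. So $\lambda=P_{z\bar z}$ satisfies $|\alpha|^2\lambda(\alpha z+\beta)=\gamma\lambda(z)$, whence $|\alpha|^{\deg P}=\gamma$. If $\gamma\ne1$, then $|\alpha|\neq1$. Expanding about the fixed point of $\alpha z+\beta$ then shows that $\lambda$ is homogeneous about that point, which is excluded.

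*Every complete field $Y$ has the form $(\alpha z+\beta)\partial_z+b(z)\partial_w$.* Give $w$ weight $\deg P$. By Lemma 3, $Y$ is polynomial. By (2), its top-weight part is tangent to the model defined by the top-degree part of $P$, so Lemma 2 applies to it.

If this part is a multiple of $W$, then $[T,Y]$ has top weight 0 and involves $w$, since $[T,W]=-E$. It therefore suffices to exclude complete fields of top weight 0 that involve $w$. Such a field is $(\alpha z+\beta)\partial_z+(\sigma w+b(z))\partial_w$ with $\sigma\in\mathbb R\setminus\{0\}$. Its flow is triangular with $\gamma=e^{\sigma t}$, which we have just excluded. The same argument applies to $G_Q$.

*The map $h$ is triangular.* By the previous step, the flow of $h_*T$ exists on $\mathbb C^2$ for all complex times. The identity $h(z,w+is)=\exp(s\,h_*T)\,h(z,w)$ therefore extends $h$ to $\mathbb C^2$. The same holds for $h^{-1}$, so $h=(h_1,h_2)\in\operatorname{Aut}(\mathbb C^2)$.

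Complexifying, $(h,\bar h)$ maps $\{w+\tau+P=0\}$ bijectively onto $\{w+\tau+Q=0\}$. The first equation has exactly one solution $w$ for each $(z,\chi,\tau)$. Hence, for fixed $z$ and $\chi$, the entire function
$$w\mapsto h_2(z,w)+Q(h_1(z,w),\chi)$$
takes each value exactly once, and so is affine.

Taking $\chi=0$ shows that $h_2$ is affine in $w$. Hence so is $Q(h_1,\chi)$. Since $\deg_zQ\ge2$, the function $h_1$ does not depend on $w$. It is then injective in $z$, hence affine. Finally, $\partial_wh_2>0$ because left half-planes go to left half-planes, so $\partial_wh_2$ is a constant $\gamma$. ∎

## 4. Extending the translation field

Let $F:D\to G_P$ be as in Proposition 1, and put $g=F^{-1}$. From now on, $Y$ denotes the complete field $F^*T$ on $D$.

**Lemma 5.** *The points across which $Y$ extends holomorphically are dense in the Levi nondegenerate part of $M$.*

*Proof.* At strictly pseudoconcave points, $Y$ extends by Levi's extension theorem. So let $x\in M$ be strictly pseudoconvex. Take an arbitrarily small ball $B$ about $x$, and a defining function $r$ that is strictly plurisubharmonic near $\overline B$. Let $\kappa\ge0$ be smooth, equal to 0 near $x$ and to 2 near $\partial B$. For small $\eta>0$, put
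$$u=\max(r-\eta\kappa,-\eta)\ \text{ on }D\cap B,\qquad u=-\eta\ \text{ on }D\setminus B .$$
Then $u$ is negative and plurisubharmonic on $D$.

Choose $z_1$ with $P_{z\bar z}(z_1)\ne0$ such that $u\circ g>-\eta$ somewhere on the half-plane $G_P\cap\{z=z_1\}$. By the Phragmén–Lindelöf principle, $\limsup u\circ g>-\eta$ at some finite boundary point $\zeta$ of this half-plane. So there are points $y_n\to\zeta$ in the half-plane with $g(y_n)\to x'\in M\cap\overline B$.

The point $\zeta$ is strictly pseudoconvex. Otherwise it is strictly pseudoconcave, and there is an analytic disc $\Delta\subset G_P\cup\{\zeta\}$ centred at $\zeta$. The translates $\Delta+y_n-\zeta$ lie in $G_P$. By (A), their images under $g$ converge to a nonconstant disc in $\overline D$ through $x'$. This is impossible because $r$ is strictly plurisubharmonic.

We now apply the argument of Forstnerič and Rosay [FR]. Rebuild $u$ with centre $x'$. Hopf's lemma for $u\circ g$ gives
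$$\operatorname{dist}(F(q),\partial G_P)\lesssim\delta(q)$$
whenever $q$ is near $x'$ and $F(q)$ is near $\zeta$. The Kobayashi metric of $D$ is $\lesssim|v|/\delta$. So (B) gives $|dF(q)|\lesssim\delta(q)^{-1/2}$ at such points.

Any two points of $D$ within distance $s$ of $x'$ are joined by a nearby path on which $\int\delta^{-1/2}\lesssim\sqrt s$. Starting from $g(y_n)$ with $n$ large, we see that $F$ stays near $\zeta$ along these paths when $s$ is small. So the gradient bound holds throughout a neighbourhood of $x'$ in $D$, and $F$ is Hölder continuous up to $M$ there.

The boundary values of $F$ form a CR map into $\partial G_P$, which is nonconstant by boundary uniqueness. By (B), $F$ extends biholomorphically across $x'$. Hence $Y$ extends across $x'$. ∎

**Proposition 6.** *The field $Y$ extends holomorphically across $p_\infty$.*

*Proof.* Pull everything back by the dilation $(tz,t^mw)$, with $t>0$ small. We obtain a domain $D_t$, a field $Y_t=a\partial_z+b\partial_w$, and a defining function $\rho^t=t^{-m}\rho(tz,t^mw)$. As $t\to0$, we have $\rho^t\to\rho_H$ locally uniformly in $(z,w,\chi,\tau)\in\mathbb C^4$.

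Fix $z_0$ with $|z_0|=1$ and $H_{z\bar z}(z_0)\ne0$. Fix $C>1+\max_{|z|\le5}|H|$, and write
$$\Pi(r,R)=\{|z-z_0|<r,\ |w+C|<R\}.$$
For small $t$, we have $\Pi(4,1)\subset D_t$. Also, for $r\le4$, $R$ bounded and $t$ small, the set $\Pi(r,R)\cap D_t$ is connected. This is because $\rho^t$ increases with $\operatorname{Re}w$ and is negative where $\operatorname{Re}w=-C$.

*Claim. There is $\eta\in(0,1)$ such that, for each $R>2C$ and all sufficiently small $t$, the field $Y_t$ extends to $\Pi(\eta,R)$.*

The claim suffices. Choose $\vartheta\in(0,1)$ with $4^{1-\vartheta}\eta^\vartheta=2$, and then $R$ with $R^\vartheta=2C$. The Taylor series of $Y_t$ at $(z_0,-C)$ converges on $\Pi(4,1)$ and on $\Pi(\eta,R)$. By logarithmic convexity it converges on $\Pi(2,2C)$, which contains 0.

To prove the claim we use Segre's differential equation and Lie's description of its symmetries (see [PSS, §3.1]). The Segre curves are the curves $\rho^t(z,w,\chi,\tau)=0$ with $(\chi,\tau)$ fixed. The curve through $(z,w)$ with slope $\omega$ is found by solving
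$$\rho^t=0,\qquad\rho^t_z+\omega\rho^t_w=0$$
for $(\chi,\tau)$.

For $t=0$ these equations are $H_z(z,\chi)=-\omega$ and $\tau=-w-H(z,\chi)$. Put $\omega_0=-H_z(z_0,\bar z_0)$. For some $\eta$, they have a nondegenerate holomorphic solution with $\chi$ near $\bar z_0$, defined for $|z-z_0|\le\eta$, $|\omega-\omega_0|\le\eta$ and *all* $w$. By the implicit function theorem, this solution persists on $|w+C|\le R$ for small $t$. The corresponding Segre curves therefore solve an equation
$$w''=\Phi(z,w,w'),$$
with $\Phi$ holomorphic on $\Pi(\eta,R)\times\{|\omega-\omega_0|<\eta\}$.

By Lemma 5, $Y_t$ extends across some point $x\in\partial D_t$ close to $(z_0,-H(z_0)/2)$. Near $x$ its flow preserves $\partial D_t$, and so permutes the Segre curves. Lie's prolongation formula gives
$$\begin{aligned}&b_{zz}+(2b_{zw}-a_{zz})\omega+(b_{ww}-2a_{zw})\omega^2-a_{ww}\omega^3\\&\quad=(2a_z-b_w+3a_w\omega)\Phi+a\Phi_z+b\Phi_w+\big(b_z+(b_w-a_z)\omega-a_w\omega^2\big)\Phi_\omega .\end{aligned}$$
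Compare Taylor coefficients in $\omega-\omega_0$. This expresses
$$b_{zz},\qquad2b_{zw}-a_{zz},\qquad b_{ww}-2a_{zw},\qquad a_{ww}$$
linearly in terms of the 1-jet of $(a,b)$, with coefficients holomorphic on all of $\Pi(\eta,R)$. The eight first derivatives of these four expressions determine all eight third derivatives of $a$ and $b$.

So the 2-jet $J$ of $(a,b)$ satisfies, near $x$, a linear system $dJ=\Gamma J$ with $\Gamma$ holomorphic on $\Pi(\eta,R)$. Solving it along segments from $x$ extends $J$ holomorphically to this convex set. By connectedness, the extension agrees with $Y_t$ on $\Pi(\eta,R)\cap D_t$. ∎

## 5. Homogeneity

**Proposition 7.** *The domain $D$ is biholomorphic to a homogeneous model.*

*Proof.* Suppose not. Then $m\ge\deg P\ge3$. Write $q_j=\phi_j(p)$, and let $A_j,\delta_j,\varepsilon_j$ be the scaling data at $q_j$. By Lemma 4, $Y$ is invariant under $\operatorname{Aut}(D)$. Therefore
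$$A_j^*Y=(F_j)_*Y\longrightarrow T\quad\text{on }G_P.\tag{3}$$
If we redo the scaling in other adapted coordinates, Lemma 4 shows that (3) still holds for the same $Y$, up to a nonzero real factor.

**Step 1: the leading part of $Y$.** As in [BP1], consider the lowest-weight part of the Taylor series of $Y$ at 0, which exists by Proposition 6. It is tangent to $\partial G_H$.

Since $dA_j\to0$ and $A_j$ has constant Jacobian, (3) gives $Y(0)=0$ and $\operatorname{div}Y(0)=0$. In Lemma 2, nonzero fields of negative weight do not vanish at 0, and nonzero fields of weight 0 have nonzero divergence. Hence $H=c|z|^{2k}$ with $k\ge2$. After multiplying $Y$ by a real constant,
$$Y=W+Y_1+Y_2+\cdots,\qquad Y_l\text{ of weight }2k+l .$$

**Step 2: we may assume that $\rho-\rho_H$ has only terms of weight $>3k$.** Suppose that $\rho=\rho_H+S+(\text{higher weights})$, where $S$ has weight $2k+\nu$ and $1\le\nu\le k$. We show how to remove $S$.

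Tangency means that $(Y+\bar Y)\rho=u\rho$ for some real analytic $u$. Compare weights in this identity. The leading part of $u$ is $u_0=ik(w-\tau)$. For $0<l<\nu$ we get $(Y_l+\bar Y_l)\rho_H=u_l\rho_H$, where $u_l$ is the part of $u$ of weight $2k+l$. So $Y_l=0$ by Lemma 2, and $u_l=0$. The next weight gives
$$LS\equiv-(Y_\nu+\bar Y_\nu)\rho_H\pmod{\rho_H},\qquad L:=W+\bar W-u_0 .\tag{4}$$

Since $cz^k\chi^k\equiv-(w+\tau)$, the polynomials modulo $\rho_H$ form the direct sum
$$\bigoplus_{\min(\alpha,\beta)<k}z^\alpha\chi^\beta\,\mathbb C[w,\tau].$$
The operator $L$ preserves the ideal $(\rho_H)$. It multiplies the monomial $z^\alpha\chi^\beta w^r\tau^s$ by
$$i(\alpha+kr-k)\,w-i(\beta+ks-k)\,\tau .$$
So $L$ preserves each summand. If $0<\alpha<k$ it raises the degree in $w$, and if $0<\beta<k$ it raises the degree in $\tau$. It is thus injective on every summand with $\alpha\beta\ne0$.

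Write $Y_\nu=a\partial_z+b\partial_w$. The weight of $a$ lies strictly between $2k$ and $4k$, so $z$ divides $a$. Hence $Y_\nu\rho_H\equiv b-k(a/z)(w+\tau)$. The right side of (4) therefore lies in the summands with $\alpha\beta=0$. By injectivity, so does $S$.

Thus $S$ is congruent to a combination of $z^{2k+\nu}$, $z^\nu w$, $z^\nu\tau$ and their conjugates. Since $\tau\equiv-w-H$, we can write
$$S=2\operatorname{Re}\big(\gamma_1z^{2k+\nu}+\gamma_2z^\nu w+\gamma_3z^{\nu+1}H_z\big)+v\rho_H$$
with $v$ real of weight $\nu$. Take the new coordinates
$$\big(z+\gamma_3z^{\nu+1},\ w+\gamma_1z^{2k+\nu}+\gamma_2z^\nu w\big)$$
and the new defining function $(1-v)\rho$. This removes $S$ and keeps the leading parts $\rho_H$ and $W$. Do this for $\nu=1,\dots,k$, and then redo the scaling in the resulting coordinates.

**Step 3: identifying $P$.** Fix a ball $B\Subset G_P$ about $o$. On $A_j(B)$ we have $\rho=O(\delta_j)$, and (3) gives $Y\rho=O(\delta_j)$. Put $N=|z|^{2k}+|w|$. Near 0,
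$$\rho=2\operatorname{Re}w+c|z|^{2k}+o(N),\qquad Y\rho=ik(w\rho-|w|^2)+o(N^2).$$
On $A_j(B)$, the first formula gives $N\lesssim|w|+\delta_j$. The second then gives $|w|^2\lesssim\delta_j$.

Let $z_j$ be the first coordinate of $q_j$, and put $r_j=\max(|z_j|,\delta_j^{1/2k})$. Then $|z|\lesssim r_j$ and $|w|\lesssim r_j^k$ on $A_j(B)$. By Step 2, a monomial of $\rho-\rho_H$ of degree 0 or 1 in $(w,\tau)$ has degree at least $3k+1$ or $k+1$, respectively, in $(z,\chi)$. Hence, on $A_j(B)$,
$$\rho_w=1+O(r_j),\qquad\rho_z=O(r_j^{2k-1}),\qquad\rho_{z\bar z}=ck^2|z|^{2k-2}+O(r_j^{2k-1}).$$
So the Levi determinant satisfies
$$\Lambda(\rho):=\rho_{z\bar z}|\rho_w|^2-2\operatorname{Re}(\rho_{z\bar w}\rho_w\rho_{\bar z})+\rho_{w\bar w}|\rho_z|^2=ck^2|z|^{2k-2}+O(r_j^{2k-1})$$
there. On the other hand, $\Lambda(\rho_j)=\delta_j^{-3}|\det dA_j|^2\,\Lambda(\rho)\circ A_j$ tends to $\Lambda(\rho_P)=P_{z\bar z}$. Therefore, on $B$,
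$$P_{z\bar z}(z)=\lim_j\ \kappa_j\Big(ck^2\Big|\frac{z_j+\varepsilon_jz}{r_j}\Big|^{2k-2}+O(r_j)\Big),\qquad\kappa_j=\frac{\varepsilon_j^2r_j^{2k-2}}{\delta_j}.$$

We may assume that $(z_j/r_j,\varepsilon_j/r_j)\to(\alpha,\beta)$. If $\alpha=\beta=0$, then eventually $r_j^{2k}=\delta_j$, so $\kappa_j=(\varepsilon_j/r_j)^2\to0$. This gives $P_{z\bar z}=0$, which is impossible.

Hence $P_{z\bar z}$ is a constant multiple of $|\alpha+\beta z|^{2k-2}$, and so is homogeneous about some point. Thus $D\simeq G_P$ is biholomorphic to a homogeneous model, a contradiction. ∎

## 6. Proof of the theorem

By Proposition 7, $D\simeq G_Q$ with $Q\in\mathcal P$ homogeneous of some degree $n$.

**The degree is even.** Suppose that $n$ is odd, and let $\psi(\zeta)=e^{i\theta}(\zeta+\dots+\zeta^n)$. For $1\le r,s\le n$, the mean of $\psi^r\bar\psi^s$ on the unit circle is a positive multiple of $e^{i(r-s)\theta}$. So the mean of $Q\circ\psi$ is a nonzero trigonometric polynomial in $\theta$, and it changes sign under $\theta\mapsto\theta+\pi$. Choose $\theta$ so that this mean is $-\sigma<0$.

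Let $\beta$ be the holomorphic polynomial with $\beta(0)=0$ and $2\operatorname{Re}\beta=-Q\circ\psi-\sigma$ on the circle. For $t>0$, consider the disc $(\psi,\beta-t)$. Its centre is $(0,-t)\in G_Q$. Its boundary lies in $G_Q$, at a distance from $\partial G_Q$ that is bounded below independently of $t$. For large $t$, the whole disc lies in $G_Q$.

By the continuity principle, there is $r>0$ such that, for every $f\in\mathcal O(G_Q)$ and every $t>0$, the Taylor series of $f$ at $(0,-t)$ converges on the polydisc of radius $r$. Apply this to $f(t^{-1/n}z,t^{-1}w)$ and let $t\to0$. It follows that the Taylor series of $f$ at $(0,-1)$ converges on $\mathbb C^2$. By (C), the biholomorphism $G_Q\to D$ extends to a nonconstant map $\mathbb C^2\to D'$. This contradicts hyperbolicity, so $n=2k$.

**The list.** If $Q$ is circular or tubular, then $G_Q$ is equivalent to
$$\{2\operatorname{Re}w\pm|z|^{2k}<0\}\quad\text{or}\quad\{2\operatorname{Re}w\pm(\operatorname{Re}z)^{2k}<0\}.$$
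The sign is $+$, since otherwise the domain contains the line $w=-1$.

If $k=1$, then $Q$ is circular and $D\simeq\mathbb B^2$, whose automorphism group has dimension 8.

If $k\ge2$, Lemma 3 shows that the Lie algebra of $\operatorname{Aut}(G_Q)$ lies in the span of the fields of Lemma 2. Each of those fields is complete. This is clear except for $W$, whose flow
$$\big(z(1-iktw)^{-1/k},\ w(1-iktw)^{-1}\big)$$
exists for all real $t$ because $\operatorname{Re}w<0$. So the dimension is 4 if $Q$ is circular, 3 if $Q$ is tubular, and 2 otherwise.

These are the four cases of the theorem. In particular, the dimensions 0, 1, 5, 6 and 7 do not occur. ∎
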